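\documentclass[preprint,aps,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Viscous and Inertial Limits on Spinodal Decomposition in Binary Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the H-theorem rigorous limits on domain growth in a three-dimensional binary gas governed by Boltzmann-Vlasov equations. The domain size $R(t)$, defined through the entropy deficit, is at late times bounded in a time averaged sense by a constant times $\min\{\sigma t/\eta,(\sigma/\rho)^{1/3}t^{2/3}\}$, where $\sigma$ is the surface tension, $\eta$ the viscosity and $\rho$ the density. This holds for every renormalized solution following a critical or off-critical quench, with a constant that is independent of the volume and uniform up to the critical temperature. If the pattern has a single length scale, no time average is needed. The linear growth found in simulations of this model therefore cannot be the asymptotic law. The main tool is a Korn inequality which bounds a coarse-grained velocity gradient by the entropy production, at a fixed Knudsen number.
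\end{abstract}
\pacs{64.75.+g, 05.20.Dd, 47.70.Nd}
\maketitle

A fluid mixture cooled into its miscibility gap breaks up into domains of the two phases, which then grow. Dimensional analysis gives them a size $\sigma t/\eta$ as long as viscosity balances capillarity \cite{siggia}, and $(\sigma/\rho)^{1/3}t^{2/3}$ once inertia takes over \cite{furukawa}. Bastea and Lebowitz \cite{BL} found the linear law in simulations of a kinetic model of a binary gas, but their system was too small to tell whether it persists. The crossover was later seen in lattice Boltzmann simulations of an isothermal fluid \cite{kendon}. Rigorous work has mostly followed Kohn and Otto \cite{KO}, whose method gives time averaged upper bounds. In this way Brenier, Otto and Seis \cite{BOS} obtained the linear bound, and Otto, Seis and Slep\v{c}ev \cite{OSS} its crossover from diffusive growth. Both papers treat an incompressible isothermal liquid without inertia, whose dissipation contains the squared velocity gradient by construction.

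In this paper we prove both the viscous and the inertial bound for the kinetic equations of Ref.~\cite{BL} themselves. For these equations hydrodynamic limits are known as long as the limiting flow is smooth \cite{BELM}. In one space dimension it is also known that below the critical temperature the mixed state is unstable, while a single wall is stable under symmetric perturbations \cite{EGM}. We know of no earlier bound on domain growth for them. We take no hydrodynamic limit and assume no smoothness, and we allow vacuum, hot spots and fast jets. The difficulty is that the entropy production of the Boltzmann equation contains no spatial gradients, so the effect of viscosity has to be extracted from it.

The gas consists of two species of hard spheres with the same mass $m$ and diameter, in a periodic cube of arbitrary side. Unlike particles also repel through the potential $V(x)=\alpha\gamma^3\pi^{-3/2}e^{-\gamma^2|x|^2}$ used in \cite{BL}. Let $T$ be the temperature of the final equilibrium, and choose units with $m=\alpha=\gamma=k_BT=1$. The distribution functions obey
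\begin{equation}
\partial_tf_i+v\cdot\nabla_xf_i+F_i\cdot\nabla_vf_i=J[f_i,f_1+f_2],\qquad i=1,2,
\label{VB}
\end{equation}
where $n_i=\int f_i\,dv$, $F_1=-\nabla V*n_2$, $F_2=-\nabla V*n_1$ and
\[
J[f,g]=\nu\int|v-v_*|(f'g'_*-fg_*)\,d\omega\,dv_* .
\]
Here $v',v'_*=\frac12(v+v_*\pm|v-v_*|\omega)$, $d\omega$ is the normalized measure on the unit sphere, and $\nu$ is proportional to the cross section. We put $j_i=\int vf_i\,dv$ and $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. Volume averages are written $\av{\cdot}$, and $\|w\|_p=\av{|w|^p}^{1/p}$.

For $T<T_c$ define $\epsilon>0$ by $\epsilon\coth\epsilon=T_c/T$. The coexisting phases have densities $(n_+,n_-)$ and $(n_-,n_+)$, activity $z$ and pressure $P$, with
\[
n_\pm=\epsilon(\coth\epsilon\pm1),\qquad z=n_+e^{n_-}=n_-e^{n_+},\qquad P=n_++n_-+n_+n_- .
\]
If $\beta$ is the volume fraction of the first phase, then $\av{n_1}=n_-+2\epsilon\beta$ and $\av{n_2}=n_+-2\epsilon\beta$. A critical quench has $\beta=\frac12$. The excess free energy and the entropy production per unit volume are
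\begin{align*}
{\cal E}&=\Big\langle\sum_i\int\Big(f_i\ln\frac{f_i}{zM}-f_i\Big)dv+n_2\,V*n_1\Big\rangle+P,\\
D&=\frac\nu4\sum_{i,k}\Big\langle\int|v-v_*|(f_i'f'_{k*}-f_if_{k*})\ln\frac{f_i'f'_{k*}}{f_if_{k*}}\,d\omega\,dv\,dv_*\Big\rangle .
\end{align*}
When the energy equals that of the coexisting phases, ${\cal E}$ is the amount by which the entropy falls short of its bulk equilibrium value.

By a solution we mean a renormalized solution in the sense of DiPerna and Lions \cite{DL}. We are not concerned with existence or uniqueness, and use only the following properties. The $f_i\ge0$ are weakly continuous in time in $L^1$, with finite energy and entropy, and $\partial_tn_i+\nabla\cdot j_i=0$. For every smooth $\Gamma$ whose derivative has compact support in $(0,\infty)$,
\begin{equation}
(\partial_t+v\cdot\nabla_x+F_1\cdot\nabla_v)\Gamma(f_1)=\Gamma'(f_1)J[f_1,f_1+f_2]\equiv q_\Gamma
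\label{ren}
\end{equation}
in the sense of distributions. Finally, the H-theorem holds in the form
\begin{equation}
{\cal E}(t)\le E(t)\equiv{\cal E}(0)-\int_0^tD\,dt' .
\end{equation}
Smooth, rapidly decaying solutions have all these properties, with ${\cal E}=E$.

We measure the domain size in two ways, as in \cite{KO}. Let
\[
W(a)=a\ln(a/z)-a-ze^{-a}+P,\qquad \sigma=\int_{n_-}^{n_+}\sqrt{W(a)/a}\,da .
\]
We will see that $W$ is a double well and that $\sigma$ is the square gradient value of the surface tension. With $\theta=\av{n_1}/\av{n_1+n_2}$, the order parameter $\psi=n_1-\theta(n_1+n_2)$ has mean zero and current $j=j_1-\theta(j_1+j_2)$. We set
\begin{equation}
R(t)=\frac{\sigma}{E(t)},\qquad L(t)=\frac1\epsilon\sup_{|\nabla\zeta|\le1}\av{\zeta\psi(t)} .
\end{equation}
Thus $R$ is the volume per unit wall area when the excess free energy resides in the walls. The length $L$ measures how far matter must be moved to make the composition uniform again.

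The quenches we consider satisfy, for some fixed $A\ge2$,
\begin{equation}
\epsilon\le A,\quad \frac1A\le\nu\le A,\quad \frac1A\le\beta\le1-\frac1A,\quad E(0)\le A\epsilon^4,\quad L(0)\le \frac A\epsilon .
\label{hyp}
\end{equation}
The uniform Maxwellian with the equilibrium energy has temperature $1-O(\epsilon^2)$, $E=O(\epsilon^4)$ and $L=0$. The last two conditions therefore describe a mixed state carrying a perturbation, which is restricted only in the mean. The symbols $\lesssim$, $\asymp$, $O(\cdot)$ and $C$ involve constants that depend on $A$ alone. In our units $\rho\asymp\eta\asymp1$ and $\sigma\asymp\epsilon^3$, and the walls have width of order $1/\epsilon$. The prediction of \cite{siggia,furukawa} then reads
\begin{equation}
R_*(t)=\min\{\sigma t,\ \sigma^{1/3}t^{2/3}\}.
\end{equation}
It reaches the wall width at $t\asymp\epsilon^{-4}$ and changes exponent at $t_h=\sigma^{-2}\asymp\epsilon^{-6}$, when its value is $R_h=1/\sigma$. Near $T_c$ the viscous regime thus covers many decades, which is why the constants must be uniform in $\epsilon$.

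Our results, valid for every solution satisfying (\ref{hyp}), are the following.

(I) {\it At any time $t$ let $\ell=\max\{L(t),R(t),\epsilon^{-2}\}$. Then}
\begin{equation}
R(t')\lesssim\ell\qquad\text{for}\qquad 0\le t'-t\le\max\Big\{R(t)/\sigma,\ \ell\sqrt{R(t)/\sigma}\Big\}.
\end{equation}

(II) {\it There is a $C_0$, depending only on $A$, such that}
\begin{equation}
\int_0^t\frac{dt'}{R(t')}\gtrsim\int_{\epsilon^{-4}}^t\frac{dt'}{R_*(t')}\qquad\text{for all }t\ge C_0\epsilon^{-11/2}.
\end{equation}

(III) {\it If the pattern has a single length scale, in the sense that $L\le AR$ at all times, then $R(t)\lesssim R_*(t)$ for every $t\ge\epsilon^{-5}$.}

Statements (I) and (II) involve no scaling hypothesis. The proofs rest on a static relation between $R$ and $L$, an estimate of the current, and the Korn inequality (\ref{korn}) below.

We first examine the free energy. It can be split exactly into nonnegative parts by eliminating one species, as Widom and Rowlinson did for their model \cite{WR}. Let $\Phi=V*n_1$ and $H(a|b)=a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$. We have
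\[
n_2\ln(n_2/z)-n_2+n_2\Phi=H(n_2|ze^{-\Phi})-ze^{-\Phi}.
\]
Since $\int V=1$, we also have $\av{n_1\ln n_1}=\av{\Phi\ln\Phi+k}$, where $k(x)=\int V(y)H(n_1(x+y)|\Phi(x))\,dy$. Hence
\begin{equation}
{\cal E}=\Big\langle\sum_i\int H(f_i|n_iM)\,dv+H(n_2|ze^{-\Phi})+k+W(\Phi)\Big\rangle .
\label{split}
\end{equation}
The probability density $V(y)n_1(x+y)/\Phi(x)$ has mean $\nabla\Phi/2\Phi$, and its entropy relative to $V$ is $k/\Phi$. Relative to a Gaussian of variance $\frac12$ this entropy is at least the squared mean, so
\begin{equation}
k\ge|\nabla\sqrt\Phi|^2 .
\label{grad}
\end{equation}

To find the shape of $W$, let $W'(a)=0$ and $a'=ze^{-a}$. Then $ae^{a'}=a'e^a=z$. One solution has $a=a'$. Any other has $\ln(a/a')=a-a'$, so that $\{a,a'\}$ is the pair $n_\pm$ with parameter $|a-a'|/2$. This parameter equals $\epsilon$, because $\ln z=\ln(\epsilon/\sinh\epsilon)+\epsilon\coth\epsilon$ is strictly increasing. Thus $W$ has three critical points. Since $W(n_\pm)=0$ and $W''(n_\pm)=(1-n_+n_-)/n_\pm>0$, the third lies between $n_-$ and $n_+$, and $W>0$ except at $n_\pm$. For $\epsilon=0$ the three merge at $a=1$, where $W''''=1$. The quotient of $W$ by $(a-n_+)^2(a-n_-)^2$ is a fourth divided difference, and is therefore jointly continuous and positive, also at $\epsilon=0$. It follows that
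\begin{equation}
W(a)\asymp(a-n_+)^2(a-n_-)^2\quad(a\le n_++1),\qquad W(a)\gtrsim a\quad(a\ge n_++1),
\label{well}
\end{equation}
and that $\sigma\asymp\epsilon^3$. By (\ref{split}) and (\ref{grad}) every planar wall costs at least $\sigma$ per unit area. A trial wall of width $1/\epsilon$ with $n_2=ze^{-\Phi}$ costs $O(\epsilon^3)$, so $\sigma$ is comparable to the exact surface tension. Note also that $E>0$, since $\av\Phi\ne n_\pm$.

It is convenient to use the local densities
\begin{align*}
h&=\sum_i\int H(f_i|n_iM)\,dv+(\sqrt{n_1}-\sqrt\Phi)^2+(\sqrt{n_2}-\sqrt{ze^{-\Phi}})^2+W(\Phi),\\
d&=\sum_{i,k}\int|v-v_*|\Big(\sqrt{f_i'f'_{k*}}-\sqrt{f_if_{k*}}\Big)^2d\omega\,dv\,dv_* .
\end{align*}
They satisfy $\av h\lesssim E$ and $\av d\lesssim D$. For the second term of $h$, insert $\sqrt{\Phi(x-y)}$, average over $y$ with weight $V$, and use (\ref{grad}). If $\kappa_0$ is a small enough constant, then $n_1\asymp n_2\asymp1$ wherever $h\le\kappa_0$. Everywhere
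\begin{equation}
n_i\lesssim1+h,\qquad |j_i|\le\sqrt{2n_ih}\lesssim\sqrt h+h .
\label{nj}
\end{equation}

We call a field $w(x)$ {\it small} at time $t$ if $\av{\min(|w|,|w|^2)}\lesssim E(t)$. Any field that is $O(\sqrt h+h)$ at time $t$ or later is small. The function $\min(|w|,|w|^2)$ is comparable to the convex function $\sqrt{1+|w|^2}-1$, so sums, translates and averages of small fields are small. If $w$ and $w'$ are small and $|w'|\lesssim1$, then $\av{|w|}\lesssim\sqrt E$ and $\av{|ww'|}\lesssim E$.

To locate the walls we use the function of Modica and Mortola \cite{MM}. Let $\chi=\sigma^{-1}\int_{n_-}^{\Phi}\sqrt{W(a)/a}\,da$ when $n_-\le\Phi\le n_+$, with $\chi=0$ below this range and $\chi=1$ above it. Let $\phi=2\epsilon(\chi-\beta)$. Then $|\phi|\le2\epsilon$, and $\phi$ is a function of $\Phi$ with Lipschitz constant $O(1)$ which equals $\psi$ in both pure phases. We have
\begin{equation}
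\av{|\nabla\chi|}\le1/R,\qquad \epsilon|\psi-\phi|+\epsilon^2\chi(1-\chi)\lesssim\sqrt h+h .
\label{chi}
\end{equation}
The first bound follows from $\sigma|\nabla\chi|\le|\nabla\sqrt\Phi|^2+W(\Phi)$. The second follows from (\ref{nj}) where $h>\kappa_0$. Where $h\le\kappa_0$ it follows from (\ref{well}), which puts $(\Phi,n_1,n_2)$ within $O(\sqrt h/\epsilon)$ of its value in one of the pure phases.

For a concave increasing cost $c$ with $c(0)=0$, and a field $w$ of mean zero, let $\|w\|_{(c)}$ be the supremum of $\av{\zeta w}$ over all $\zeta$ with $|\zeta(x)-\zeta(y)|\le c(|x-y|)$. Distances are those of the torus. The interpolation inequality of \cite{KO,BOS} here takes the form
\begin{equation}
\|w\|_{(c)}\gtrsim\epsilon\,c(R)\qquad\text{if $\epsilon(w-\phi)$ is small and $\epsilon R\ge C$.}
\label{interp}
\end{equation}
To prove it put $\mu=\sqrt E/\epsilon^2\asymp(\epsilon R)^{-1/2}$. Then $\av{|w-\phi|}\lesssim\epsilon\mu$, so $\av\chi=\beta+O(\mu)$, and $\av{\chi(1-\chi)}\lesssim\mu$ by (\ref{chi}). Fix a smooth radial probability density $\vartheta$ supported in the unit ball, and let $\vartheta_r(x)=r^{-3}\vartheta(x/r)$. Since $\av{|\vartheta_r*\chi-\chi|}\le r/R$,
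\[
\av{w\,\vartheta_r*\chi}\ge2\epsilon\,[\beta(1-\beta)-r/R-C\mu].
\]
This is $\gtrsim\epsilon$ for $r=\beta(1-\beta)R/2$ and $\epsilon R$ large. By concavity $C^{-1}c(r)\,\vartheta_r*\chi$ is an admissible $\zeta$, and $c(r)\gtrsim c(R)$. This proves (\ref{interp}). Taking $w=\psi$ and $c(r)=r$ we get
\begin{equation}
R\lesssim L+1/\epsilon .
\label{RL}
\end{equation}

We turn next to the collisions, which force the two species to move with a common velocity. We need a weak form of Boltzmann's characterization of the collision invariants; related quantitative forms appear in \cite{des}. Let $Y(v)$ be a polynomial times $\vartheta$ or times $M$, with zero mean on every sphere $|v|={\rm const}$. Let $Y_l$, $l\ge1$, be its finitely many spherical harmonic components, and put
\[
\Theta=-\sum_l\frac{v\times\nabla Y_l}{l(l+1)},\qquad
\Psi_Y=\big[(v-v_*)\times(\nabla_v-\nabla_{v_*})\big]\cdot\big[\Theta(v)\vartheta(v_*)\big].
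\]
Then $(v\times\nabla)\cdot\Theta=Y$. Because $\vartheta$ is radial, integration by parts gives $\int\Psi_Ydv_*=Y$ and $\int\Psi_Ydv=(\int vY dv)\cdot\nabla\vartheta(v_*)$. The operator defining $\Psi_Y$ generates rotations of $v-v_*$ at fixed $v+v_*$, so $\int\Psi_Y(v',v_*')\,d\omega=0$. For $G=g(v)+\hat g(v_*)$ and $G'=g(v')+\hat g(v_*')$ we therefore have
\begin{equation}
\int Yg\,dv+\int vY dv\cdot\int\hat g\,\nabla\vartheta\,dv=\int\Psi_Y(G-G')\,d\omega\,dv\,dv_* .
\label{inv}
\end{equation}

We will apply this to a truncation of $\ln f_1$, and must control the set where the truncation acts. Let $N_r^K(t,x)$ be the Lebesgue measure of $\{|v|\le r:|\ln f_1|>K\}$. There is an absolute constant $\delta>0$ such that
\begin{equation}
N_{r+2}^K\le\delta\quad\Longrightarrow\quad N_r^{3K+1}\lesssim e^{2K}d .
\label{coll}
\end{equation}
Indeed, fix $|v|\le r$ with $|\ln f_1(v)|>3K+1$. Choose $v_*$ uniformly in the shell $1\le|v_*-v|\le2$ and $\omega$ uniformly on the sphere. The vectors $v_*-v$, $v'-v$ and $v_*'-v$ have fixed absolutely continuous laws in the ball of radius 2. If $\delta$ is small, then with probability at least $\frac12$ we have $|\ln f_1|\le K$ at all three of $v_*,v',v_*'$. In that case the integrand of $d$ with $i=k=1$ is at least $e^{-2K}(1-e^{-1/2})^2$. Integrating over $v$ gives (\ref{coll}).

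Choose $K_0$ so that $|\ln(n_1M)|\le K_0-1$ for $|v|\le7$ wherever $h\le\kappa_0$. After decreasing $\kappa_0$, Chebyshev's inequality gives $N_7^{K_0}\le\delta$ at all such points. Set $K=9K_0+7$, and fix a $\Gamma$ allowed in (\ref{ren}) with $\Gamma(f)=\ln f$ for $|\ln f|\le K$. We define the local velocity by
\begin{equation}
b=-\int\Gamma(f_1)\nabla\vartheta\,dv .
\end{equation}
It is bounded, and for a Maxwellian within the range of the truncation it is exactly the mean velocity.

Where $h\le\kappa_0$ write $f_i=n_iM(1+g_i)^2$ with $g_i\ge-1$, as in \cite{GSR}. Then $\int g_i^2M dv\lesssim h$, and Taylor's formula gives $b=-2\int g_1\nabla\vartheta\,dv+O(h)$. In particular $|b|\lesssim\min(1,\sqrt h)$ everywhere. For $G=g_i+g_{1*}$,
\[
G-G'=\frac{\sqrt{f_if_{1*}}-\sqrt{f_i'f_{1*}'}}{\sqrt{n_in_1MM_*}}-g_ig_{1*}+g_i'g_{1*}' .
\]
When $Y$ is a component of $vM$, the function $\Psi_Y^2(1+|v-v_*|^{-1})/MM_*$ is integrable. Hence (\ref{inv}) and the Schwarz inequality give $2\int vMg_i\,dv=b+O(\sqrt d+h)$.

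The remaining part of $j_i$ is $n_i\int vMg_i^2dv$. For any $\Lambda\ge1$, the velocities $|v|\le\Lambda$ contribute $O(\Lambda h)$ to it. The others contribute $O(h+e^{-\Lambda})$, because $n_iMg_i^2\le f_i+n_iM$ and $|v|f_i\le H(f_i|n_iM)+n_iMe^{|v|}$. Thus $|j_i-n_ib|\lesssim\sqrt d+\Lambda h+e^{-\Lambda}$. By (\ref{nj}) this is also true where $h>\kappa_0$. Using (\ref{chi}) to replace $\psi b$ by $\phi b$, we find
\begin{equation}
\av{|j-\phi b|}\lesssim\sqrt D+(\Lambda+1/\epsilon)E+e^{-\Lambda}.
\label{cur}
\end{equation}
Take $\Lambda=1+E^{-1/4}$ and recall that $E\lesssim\epsilon^4$. Then $\av{|j|}\lesssim\epsilon\sqrt E+\sqrt D$, and therefore
\begin{equation}
|dL/dt|\lesssim\sqrt E+\sqrt D/\epsilon .
\label{inert}
\end{equation}
This is the inertial estimate. Its first term says that the kinetic energy of the flow cannot exceed the free energy that is left.

The viscous estimate requires a bound on velocity gradients. Let a tilde denote the average of a field over the cell $Z=[t,t+1]\times\{|x'-x|\le1\}$, with a fixed smooth weight supported inside it. Put
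\begin{gather*}
U=\tilde b,\qquad s=(A/\epsilon)^{1/3},\qquad u=\vartheta_s*U,\\
\bar D=\int_t^{t+2}D\,dt'\le E,\qquad X=\bar D^{1/2}+E+\sigma^2 .
\end{gather*}
The fields $U$ and $u$ are bounded together with their derivatives, and $\|u\|_2\le\|U\|_2\lesssim\sqrt E$. We claim that at every time
\begin{equation}
\|\nabla u\|_p\lesssim X,\qquad \|U-u\|_1\lesssim X/\epsilon,\qquad\text{with } p=\frac{109}{108}.
\label{korn}
\end{equation}
The value of $p$ is unimportant, but it is essential that $p>1$. Korn inequalities were used for the Boltzmann equation by Desvillettes and Villani \cite{DV}, who assumed uniform smoothness and positivity. Having neither, we first bound the rate of strain away from an exceptional set, and then show that this set is too sparse to let the gas slip.

Let
\[
\bar h(t,x)=\int_t^{t+2}\!\!\int e^{-|y|}(h+d)(t',x+y)\,dy\,dt',
\]
and define $\bar d$ in the same way from $d$ alone. Then $\av{\bar h}\lesssim E$ and $\av{\bar d}\lesssim\bar D$. Call $(t,x)$ {\it good} if $\bar h\le\kappa$, where the constant $\kappa\le1$ is chosen below. Write $S(U)=\frac12(\nabla U+\nabla U^{\sf T})-\frac13(\nabla\cdot U){\bf 1}$ for the traceless rate of strain. We show that
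\begin{equation}
|S(U)|+|\nabla^2S(U)|\lesssim\bar d^{1/2}\qquad\text{at good points.}
\label{good}
\end{equation}

Fix a good point and let $Z'=[t,t+2]\times\{|x'-x|\le2\}$. By (\ref{nj}) and the continuity equation for $n_2$, the time integrals of $|F_1|$, $|\nabla F_1|$, $|\partial_tF_1|$ and $|\partial_t\nabla F_1|$ are $O(1)$ at each position in $Z'$. Hence $|F_1|+|\nabla F_1|\lesssim1$ on $Z'$, independently of $\kappa$. Next, use $|a'-a|\le2\sqrt a\,|\sqrt{a'}-\sqrt a|+(\sqrt{a'}-\sqrt a)^2$ with $a=f_1f_{k*}$. Since $f_1$ is bounded where $\Gamma'(f_1)\neq0$ and $\int(1+|v|)f_k\,dv\lesssim1+h$, any fixed $\Gamma$ allowed in (\ref{ren}) satisfies
\begin{equation}
\int_{Z'}\int_{|v|\le5}|q_\Gamma|\,dv\lesssim\int_{Z'}\Big(\sqrt{d(1+h)}+d\Big)\lesssim\bar d^{1/2}.
\label{q}
\end{equation}

A good cell may still contain points with $h>\kappa_0$. We control them by following characteristics. There is a constant $\tau_0\le1$ with the following property. A characteristic starting in $Z$ with $|v|\le4$ stays in $Z'$, with speed at most 5, for times $\tau\le\tau_0$, and its position satisfies $|\partial x_\tau/\partial v-\tau{\bf 1}|\le\tau/2$. For $\tau_0/2\le\tau\le\tau_0$ the map $v\mapsto x_\tau$ is thus one to one, with Jacobian bounded below.

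Let $\Gamma_1$ be smooth with values in $[0,1]$, equal to 0 for $|\ln f|\le3K_0+1$ and to 1 for $|\ln f|\ge3K_0+2$. Since the force is Lipschitz, (\ref{ren}) can be integrated along almost every characteristic. So $\Gamma_1(f_1)$ at the starting point is at most its value a time $\tau$ later plus the integral of $|q_{\Gamma_1}|$ along the way. Integrate this over $|v|\le4$ and average over $\tau\in[\tau_0/2,\tau_0]$. The endpoints with $h>\kappa_0$ contribute at most $C\kappa$, by the Jacobian bound and because such points have measure $O(\kappa)$ in $Z'$. At the other endpoints $N_5^{3K_0+1}\lesssim d$, by (\ref{coll}). Liouville's theorem and (\ref{q}) now give
\[
N_4^{3K_0+2}\le C\kappa+w\quad\text{on }Z,\qquad\text{with } w\ge0,\quad\int_Zw\lesssim\bar d^{1/2}.
\]
Choose $\kappa$ so that $C\kappa\le\delta/2$. The set where $w>\delta/2$ has measure $O(\bar d^{1/2})$, and off this set (\ref{coll}) gives $N_2^K\lesssim d$. Consequently
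\begin{equation}
\int_Z\Delta\lesssim\bar d^{1/2},\qquad\text{where }\Delta=\sqrt d+N_2^K .
\label{out}
\end{equation}

Now take $g=\hat g=\Gamma(f_1)$ in (\ref{inv}), with $Y$ supported in the unit ball. The construction of $\Psi_Y$ applies equally with derivatives of $\vartheta$ in place of $\vartheta$, and all four velocities lie in the ball of radius 2. If $|\ln f_1|\le K$ at all four, then $|G-G'|\lesssim|\sqrt{f_1f_{1*}}-\sqrt{f_1'f'_{1*}}|$. The remaining collisions have measure $O(N_2^K)$, and $G$ is bounded. Since $|v-v_*|^{-1}$ is locally integrable,
\[
\int Y\,\Gamma(f_1)\,dv=b\cdot\int vY dv+O(\Delta).
\]
We use this for $Y_{kl}=(v_kv_l-\frac13\delta_{kl}|v|^2)\vartheta$ and for the odd functions $v_mY_{kl}$ and $\partial_mY_{kl}$. The term in $b$ vanishes for $Y_{kl}$ by parity, and for $\partial_mY_{kl}$ because $\int Y_{kl}\,dv=0$. The Vlasov force therefore enters only through the error. Testing (\ref{ren}) with $Y_{kl}$ gives, on $Z$,
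\[
2\Big(\int v_1^2v_2^2\,\vartheta\,dv\Big)S(b)_{kl}=\partial_tO(\Delta)+\nabla\cdot O(\Delta)+O(\Delta)+\int Y_{kl}\,q_\Gamma\,dv .
\]
Pair this with the weight defining $U$ and with its second spatial derivatives. Then (\ref{q}) and (\ref{out}) yield (\ref{good}).

It remains to deal with the set $B$ of points that are not good at time $t$. Because $\bar h(t,x+y)\ge e^{-|y|}\bar h(t,x)$, the integral of $\bar h$ is $\gtrsim1$ over any unit ball centered in $B$, and over any segment of length at least 1 that meets $B$. Hence the $s$-neighborhood $B_s$ of $B$ has volume fraction $O(s^3E)$. Likewise, for fixed $|y|\ge1$, the segment $[x,x+3y]$ meets $B$ only for a fraction $O(|y|E)$ of the points $x$. We reconstruct $U$ along segments that miss $B$. This idea comes from the work of Chambolle, Conti and Francfort on cracked solids \cite{CCF}. Since we control only the traceless strain, we need third differences.

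With $S=S(U)$ and repeated indices summed, direct differentiation gives
\begin{gather}
\partial_m\partial_m\nabla\cdot U=\tfrac32\partial_k\partial_lS_{kl},\qquad
\partial_m\partial_mU_k=2\partial_lS_{kl}-\tfrac13\partial_k\nabla\cdot U,\label{ell}\\
\tfrac13(\partial_k\partial_l+\delta_{kl}\partial_m\partial_m)\nabla\cdot U
=\partial_k\partial_mS_{ml}+\partial_l\partial_mS_{mk}-\partial_m\partial_mS_{kl}.\nonumber
\end{gather}
So all second derivatives of $\nabla\cdot U$ are $O(|\nabla^2S|)$. For $a=y/|y|$ we have $(a\cdot\nabla)(a\cdot U)=a\cdot Sa+\frac13\nabla\cdot U$, and hence $|(a\cdot\nabla)^3(a\cdot U)|\lesssim|\nabla^2S|$. Consider
\[
T_y(x)=a\cdot[U(x)-3U(x+y)+3U(x+2y)-U(x+3y)],\qquad s'\le|y|\le2s',
\]
where $s'=s^{5/3}$. On the set of $x$ whose segment misses $B$, (\ref{good}) bounds the $L^2$ norm of $T_y$ by $Cs'^3\bar D^{1/2}$. On the complement, the Schwarz inequality bounds its $L^1$ norm by $C(s'E)^{1/2}\|U\|_2\lesssim s'^{1/2}E$.

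Average over $y$ with a smooth radial density on the shell, obtained by dilating a fixed one. The mean of $a\otimes a$ is $\frac13{\bf 1}$, so
\[
U=3\,\overline{aT_y}+{\cal K}*U,
\]
where the bar is this average and ${\cal K}$ is a smooth matrix kernel with $\int|\nabla{\cal K}|\lesssim1/s'$. Convolve with $\nabla\vartheta_s$ and use the Schwarz inequality on $B_s$ for the two terms bounded in $L^2$. We obtain
\begin{align*}
\av{1_{B_s}|\nabla u|}&\lesssim\frac{s'^{1/2}E}{s}+(s^3E)^{1/2}\Big(\frac{s'^3\bar D^{1/2}}{s}+\frac{E^{1/2}}{s'}\Big)\\
&\lesssim s^{-1/6}E+s^{11/2}E^{1/2}\bar D^{1/2}\lesssim\epsilon^{1/18}X\lesssim X^{p}.
\end{align*}
Here we used $E\lesssim\epsilon^4$ and $\epsilon^6\lesssim X$. Since $\nabla u$ is bounded, $\|1_{B_s}\nabla u\|_p\lesssim X$. Outside $B_s$ we have $|S(u)|\lesssim\vartheta_s*\bar d^{1/2}$ by (\ref{good}). Thus $\|S(u)\|_p\lesssim X$.

By (\ref{ell}), the gradient of a periodic field is obtained from its traceless strain by products of Riesz transforms. These are bounded in $L^p$ for $1<p<\infty$ \cite{stein}, with norms that by scaling do not depend on the size of the cube. This proves the first part of (\ref{korn}). The same fact applied to $U$ gives
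\[
\|U-u\|_1\le s\|\nabla U\|_p\lesssim s(\bar D^{1/2}+E^{1/p})\lesssim\epsilon^{-1/3-6/109}X,
\]
which proves the second part.

We can now write a transport equation for the smoothed order parameter:
\begin{equation}
\partial_t\tilde\psi+\nabla\cdot(\tilde\psi u+j')=0,\qquad\av{|j'|}\lesssim X/\epsilon .
\label{trans}
\end{equation}
To see this, note that $\phi(t+\tau,x+y)-\phi(t,x)$ is small for $0\le\tau\le1$ and $|y|\le1$. This follows from $|\nabla\phi|\lesssim|\nabla\sqrt\Phi|$ and $|\partial_t\Phi|\le|\nabla V|*|j_1|$. With (\ref{chi}) it shows that $\epsilon(\tilde\psi-\phi)$ is small. Now
\[
j'=\widetilde{(j-\phi b)}+(\widetilde{\phi b}-\phi U)+\phi(U-u)+(\phi-\tilde\psi)u .
\]
In $L^1$ the first term is $O(X/\epsilon)$, by (\ref{cur}) with $\Lambda=1+1/\epsilon$. The second and fourth are $O(E)$ and $O(E/\epsilon)$, by the product rule for small fields. The third is $O(X)$, by (\ref{korn}).

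Following \cite{CDL,BOS,OSS}, we use the logarithmic cost $c(r)=\ln(1+r/\ell)$, with $\ell\ge\epsilon^{-2}$. By Kantorovich-Rubinstein duality \cite{villani}, $\|\tilde\psi\|_{(c)}=\int c(|x-y|)\,d\pi$ for a measure $\pi$ whose marginals are the positive and negative parts of $\tilde\psi$, per unit volume. The image of $\tilde\psi\,dx$ under $x\mapsto x+\tau u$ has density $\tilde\psi-\tau\nabla\cdot(\tilde\psi u)+O(\tau^2)$. So, uniformly in the admissible $\zeta$,
\[
\av{\zeta\tilde\psi(t+\tau)}=\av{\zeta(x+\tau u)\,\tilde\psi(t)}+\tau\av{\nabla\zeta\cdot j'}+O(\tau^2).
\]
The norm is locally Lipschitz in time, and $|\nabla\zeta|\le1/\ell$. Hence for almost every $t$
\begin{equation}
\frac d{dt}\|\tilde\psi\|_{(c)}\le\int\frac{|u(x)-u(y)|}{\ell+|x-y|}\,d\pi+\frac{CX}{\epsilon\ell}.
\label{ot}
\end{equation}

Let $\Omega=\{|\tilde\psi|>4\epsilon\}$. For pairs with both points outside $\Omega$ we use $|u(x)-u(y)|\lesssim|x-y|({\cal M}(x)+{\cal M}(y))$, where ${\cal M}$ is the maximal function of $|\nabla u|$ \cite{CDL}. Since $p>1$, we have $\|{\cal M}\|_p\lesssim\|\nabla u\|_p$ \cite{stein}. These pairs therefore contribute $O(\epsilon X)$.

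For the other pairs let $w\le|\tilde\psi|$ be the sum of their two marginals. They contribute at most $\av{w|u|}/\ell$. On $\Omega$ the small field $\epsilon|\tilde\psi-\phi|$ is at least $\epsilon|\tilde\psi|/2>2\epsilon^2$. Hence $\av{1_\Omega|\tilde\psi||u|}\lesssim E/\epsilon$ and $\av w\le2\av{1_\Omega|\tilde\psi|}\lesssim E/\epsilon^3$. It follows that
\[
\av{w|u|}\le\av{1_\Omega|\tilde\psi||u|}+(4\epsilon\av w)^{1/2}\|u\|_2\lesssim E/\epsilon .
\]
Since $\ell\ge\epsilon^{-2}$, the right side of (\ref{ot}) is $O(\epsilon X)$.

Integrate (\ref{ot}) from $t$ to $t'$. At time $t$ the norm is $O(\epsilon+\epsilon L(t)/\ell)$, because $c(r)\le r/\ell$ and, by (\ref{inert}), $L$ changes by $O(\epsilon)$ in unit time. At time $t'$ we use (\ref{interp}). The result, which is trivial when $\epsilon R(t')\le C$, is the viscous estimate
\begin{equation}
\ln\Big(1+\frac{R(t')}\ell\Big)\lesssim1+\frac{L(t)}\ell+\int_t^{t'}\big(\bar D^{1/2}+E+\sigma^2\big)\,dt'' ,\qquad\ell\ge\epsilon^{-2}.
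\label{visc}
\end{equation}

The three statements follow from (\ref{RL}), (\ref{inert}) and (\ref{visc}). For (I), write $E=E(t)$ and note that $\int_t^\infty D\le E$. If $t'-t\le\ell/\sqrt E$, then (\ref{inert}) and the Schwarz inequality give $L(t')\lesssim\ell+\epsilon^{-1}\ell^{1/2}E^{1/4}\lesssim\ell$. So $R(t')\lesssim\ell$ by (\ref{RL}). The other case is $\ell/\sqrt E<t'-t\le1/E$. Since $\ell\ge\sigma/E$, it can occur only if $\sigma^2<E$. The integral in (\ref{visc}) is then at most $\sqrt2+2$, and again $R(t')\lesssim\ell$.

For (II), let $I(t)=\int_0^tE\,dt'$. We must show that $I\gtrsim(\sigma^2t)^{1/3}$ and $I\gtrsim\ln(\epsilon^4t)$. As $E$ is nonincreasing, $R(t)\ge\sigma t/I$. Thus (\ref{hyp}), (\ref{RL}) and (\ref{inert}) give
\[
\sigma t/I\lesssim1/\epsilon+(tI)^{1/2}+\epsilon t^{1/2}.
\]
Write $I=y(\sigma^2t)^{1/3}$ and divide by $\sigma^{1/3}t^{2/3}\asymp\epsilon t^{2/3}$. For $t\gtrsim\epsilon^{-3}$ this gives $1/y\lesssim1+\sqrt y$, so
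\begin{equation}
I(t)\gtrsim(\sigma^2t)^{1/3}.
\label{I1}
\end{equation}

Next let $\epsilon^{-11/2}\le t\le t_1\equiv A^{1/2}\epsilon^{-6}$, and put $\lambda=\ln(2+\epsilon^4t)$. In this range $\sigma^2t\lesssim1$ and $\ln(\epsilon^5t)\ge\frac13\ln(\epsilon^4t)$. The Schwarz inequality with weight $E+1/t$, together with $D=-dE/dt$, gives
\[
\int_0^t\bar D^{1/2}dt'\le\big[2(1+I)\ln(1+tE(0))\big]^{1/2}\lesssim[(1+I)\lambda]^{1/2}.
\]
Apply (\ref{visc}) between 0 and $t$ with $\ell=\epsilon^{-2}$. Its left side is at least $\ln(\epsilon^2\sigma t/I)\ge\lambda/3-I-C$. Hence $\lambda\lesssim1+I+[(1+I)\lambda]^{1/2}$, that is, $\lambda\lesssim1+I$. This extends to $t>t_1$, because there $\ln(t/t_1)\lesssim(\sigma^2t)^{1/3}\lesssim I$ by (\ref{I1}). For $t\ge C_0\epsilon^{-11/2}$ with $C_0$ large, the additive constant is absorbed. This proves (II).

For (III), suppose that $R$ takes a value $r\ge\epsilon^{-2}$ at some time. By (I) it stays below $C_1r$, for a constant $C_1\ge1$, during a further time $\max\{r/\sigma,r^{3/2}\sigma^{-1/2}\}$. This is the time at which $R_*$ equals $r$. Given $t$, put $r=R(t)/2C_1$. If $r\ge\max\{R(0),\epsilon^{-2}\}$, then by continuity $R$ took the value $r$ before $t$, and so $r\le R_*(t)$. Otherwise $r\lesssim\epsilon^{-2}$, by (\ref{hyp}) and (\ref{RL}), and $\epsilon^{-2}\lesssim R_*(t)$ for $t\ge\epsilon^{-5}$. This completes the proofs.

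For critical quenches these results show that the linear regime of \cite{BL} must end, however large the system. Suppose that $R\ge b_0\sigma t'$ for $\epsilon^{-4}\le t'\le t$. Then (\ref{I1}) gives $(t/t_h)^{1/3}\lesssim1+b_0^{-1}\ln(\epsilon^4t)$. With a single length scale, (III) gives $b_0\lesssim1$ and $t\lesssim t_h/b_0^3$ once $t\ge\epsilon^{-5}$. More generally, no exponent above $\frac23$ can be sustained. The length measured in \cite{BL} was the first zero of the pair correlation function, and our conclusions apply to it when it is comparable to $R$, as the scaling picture assumes. We have not evaluated the constants, so we cannot decide between the amplitudes $0.13$ of \cite{BL} and about $0.07$ of \cite{kendon}.

For off-critical quenches the same bounds hold. They are compatible with the slower $t^{1/3}$ growth seen in \cite{BL}, but do not imply it. Nor do they exclude the eventual slowing of critical quenches proposed by Grant and Elder \cite{GE}. No lower bound on growth can hold under (\ref{hyp}) alone, since the uniform Maxwellian is stationary.

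One refinement would be to start the viscous estimate at the wall width $1/\epsilon$. Ours starts at $\epsilon^{-2}$, the geometric mean of this width and $R_h$. The loss comes from regions where the composition lies far outside the coexistence interval, which the free energy controls only weakly near $T_c$. Above that length, the viscous and inertial limits and the scale at which they exchange roles all follow from Eq.~(\ref{VB}) and its H-theorem, with no assumption that the density or the temperature is uniform.

\end{document}
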